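\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\ev}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of the scaling limit of DLA on a long line segment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Mu, Procaccia and Zhang
that DLA grown from a long line segment converges, near the middle of the
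segment, to the stationary DLA. We couple the two processes directly and count
their discrepancies with a harmonic weight. By Kato's inequality, this count
satisfies a linear Gr\"onwall inequality. The proof also gives the time
constant, $1/(2\pi)$, and a polynomial rate of convergence in total variation.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study diffusion limited aggregation (DLA) \cite{WS} on $\Z^2$
started from a long horizontal segment. Seen from the middle of the segment,
the aggregate looks like a forest growing on an infinite line. The model for
such a forest is the stationary DLA (SDLA), which is driven by the stationary
harmonic measure of Procaccia and Zhang \cite{PZ}. Procaccia, Ye and Zhang
constructed the SDLA in \cite{PYZ}. In \cite{PYZ2} they showed that the
stationary harmonic measure of a fixed set is a scaling limit of the ordinary
one. Mu, Procaccia and Zhang \cite{MPZ} then proved convergence of the growth
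processes themselves. Off-lattice analogues are studied in \cite{BPT,PZh}.

The proof in \cite{MPZ} is the only one we know of. It passes through a family
of intermediate processes, and bounds first the number and then the locations
of their discrepancies, in two separate regimes. We replace this scheme by one
coupling and one differential inequality. The only estimates we quote are the
expansion of the potential kernel and the discrete Beurling estimate. The
papers \cite{MPZ,PYZ,PYZ2,PZ} are needed only to define the processes.

\subsection{Notation and statement of the main result}

We regard $\Z^2$ as a subset of $\mathbb{C}$, write $x=(x_1,x_2)$, and let $|x|$
be the Euclidean norm. Neighbors $x\sim y$ are joined by two directed edges,
$x\to y$ and $y\to x$. For $K\subseteq\Z^2$, let $\vec K$ be the directed graph
induced on $K$. Put
\[
\BH=\{x\in\Z^2:x_2\ge0\},\qquad \ell_N=\Z\times\{N\},\qquad
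D_n=\{-n,\dots,n\}\times\{0\}.
\]
Under $\prob_x$, the process $S$ is a simple random walk from $x$, and
$\tau_A=\inf\{k\ge0:S_k\in A\}$. For finite sets $V\subset\Z^2$ and
$W\subset\BH$, the {\bf edge harmonic measure} and the {\bf stationary harmonic
measure} are
\begin{align*}
\CH^e_V(x\to y)&=\lim_{|z|\to\infty}
 \prob_z\big(S_{\tau_V-1}=x,\ S_{\tau_V}=y\big), && y\in V,\\
\CH^s_W(x\to y)&=\lim_{N\to\infty}\sum_{z\in\ell_N}
 \prob_z\big(S_{\tau_{W\cup\ell_0}-1}=x,\ S_{\tau_{W\cup\ell_0}}=y\big),
 && y\in W.
\end{align*}
Both are zero on edges that do not end in the given set.

\begin{definition}
The edge DLA $EA^n_t$ is the continuous time Markov chain on finite directed
graphs that starts from $(D_n,\emptyset)$ and, when its vertex set is $V$, adds
the edge $x\to y$ together with the vertex $x$ at rate $\CH^e_V(x\to y)$. The
finite SDLA $SA^m_t$ starts from $(D_m,\emptyset)$ and follows the same rule
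with $\CH^s$ in place of $\CH^e$.
\end{definition}

The first chain has total rate $1$, and the second is also defined for all
times \cite{PZ,PYZ}. For two graph-valued processes $A$ and $B$, let
$d_{K,T}(A,B)$ be the total variation distance between the laws of
$(A_t\cap\vec K)_{t\le T}$ and $(B_t\cap\vec K)_{t\le T}$. The {\bf infinite
SDLA} $SA^\infty$ is defined in \cite{PYZ} as the local limit of $SA^m$. Its law
is thus characterized by
\begin{equation}\label{eq:def}
\lim_{m\to\infty}d_{K,T}(SA^m,SA^\infty)=0
\qquad\text{for all finite $K\subset\BH$ and all $T<\infty$.}
\end{equation}
We identify a graph with the indicator function of its vertices and edges. The
space of graphs carries the product topology, and the space of paths on
$[0,\infty)$ carries the corresponding Skorohod topology.

\begin{theorem}\label{thm:main}
Let $c=1/(2\pi)$. As $n\to\infty$, the process
$(EA^n_{nt}\cap\vec\BH)_{t\ge0}$ converges weakly to $(SA^\infty_{ct})_{t\ge0}$
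in the Skorohod topology. Moreover, for every $T<\infty$ there is $C<\infty$
such that for all $n\ge1$ and all $K\subseteq\{x\in\BH:|x|\le\sqrt n\}$,
\begin{equation}\label{eq:rate}
d_{K,T}\big(EA^n_{n\cdot},SA^\infty_{c\cdot}\big)\le C|K|\,n^{-1/7}.
\end{equation}
\end{theorem}

The first assertion, with a constant $c\in(0,\infty)$ that is not evaluated, is
\cite[Theorem 1]{MPZ}. It follows from \eqref{eq:rate} by the next lemma, whose
routine proof is in the Appendix.

\begin{lemma}\label{lem:skorohod}
Let $A^n$ and $A$ be c\`adl\`ag processes of subgraphs of $\vec\BH$. If
$d_{K,T}(A^n,A)\to0$ for all finite $K\subset\BH$ and all $T<\infty$, then
$A^n$ converges weakly to $A$ in the Skorohod topology.
\end{lemma}

To obtain \eqref{eq:rate}, it is enough to compare two finite processes.

\begin{proposition}\label{prop:main}
For every $T<\infty$ there is $C<\infty$ such that for all
$1\le n\le m\le 2n$ and all $K\subseteq\{x\in\BH:|x|\le\sqrt n\}$,
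\[
d_{K,T}\big(EA^n_{n\cdot},SA^m_{c\cdot}\big)\le C|K|\,n^{-1/7}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n_j=2^jn$. Comparing both $SA^{n_j}$ and $SA^{n_{j+1}}$ with $EA^{n_j}$
gives
\[
d_{K,T}\big(SA^{n_j}_{c\cdot},SA^{n_{j+1}}_{c\cdot}\big)
\le2C|K|\,n_j^{-1/7}.
\]
Sum over $j\ge0$, and use \eqref{eq:def} and the case $m=n$ of the proposition.
This gives \eqref{eq:rate}, and Lemma \ref{lem:skorohod} completes the proof.
\end{proof}

\begin{remark}
The same chaining shows that $(SA^m)_{m\ge1}$ is Cauchy for each $d_{K,T}$. So
the existence of the limit law in \eqref{eq:def} also follows from Proposition
\ref{prop:main}.
\end{remark}

\begin{notation}
From now on $c=1/(2\pi)$, $T>0$ is fixed, and $n\le m\le2n$. Constants $C$ and
those in $O(\cdot)$ depend at most on $T$ and may change from line to line. We
may assume that $n$ is large in terms of $T$. We write
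$\Delta g(y)=\sum_{x\sim y}(g(x)-g(y))$, and call $g$ harmonic at $y$ if
$\Delta g(y)=0$.
\end{notation}

\subsection{Ideas and structure of the proof}

The growth rates of each process are the boundary values of a function that is
harmonic off the aggregate. Call these functions $u$ and $v$. In Section
\ref{sec:coupling} we couple the processes and make the main observation: at a
site where the aggregates agree, discrepancies are created at rate at most
$\Delta|u-v|$. This is a discrete form of Kato's inequality \cite{Kato}.

In Section \ref{sec:growth} we show that, in a box of side about $R=n^{11/12}$
around the origin, all rates are $O(\sqrt{\log n})$ and $|u-v|=O(n^{3/4})$ with
high probability. In Section \ref{sec:proof} we weight the discrepancies by the
Green function of the box. Summation by parts moves the term $\Delta|u-v|$ to
the boundary of the box, where it contributes about $n^{3/4}/R=n^{-1/6}$.
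Gr\"onwall's inequality multiplies this by only $e^{O(\sqrt{\log n})}$.

Several ingredients come from earlier work. Bounding the arms by the Beurling
estimate and a count of paths is Kesten's method \cite{Kes,Kes2}. The
square-root bound on the rates and the logarithmic bound on the heights appear
in \cite{PZ,PYZ,MPZ}; we include short proofs. The study of discrepancies goes
back to \cite{PYZ}, where their total rate of creation is bounded by
$C\sqrt{\log n}$ times their number. Our inequality \eqref{eq:drift} is a
weighted form of that bound, and the weight is what removes the need to follow
their locations. A Gr\"onwall argument for conformal maps is used for the
off-lattice model in \cite{PZh}.

\section{Coupling construction}\label{sec:coupling}

Let $V_t$ and $W_t$ be the vertex sets of $EA^n_{nt}$ and $SA^m_{ct}$.
Throughout, $V$ and $W$ denote possible values of these sets. Thus both are
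finite and connected, $D_n\subseteq V$, and $D_m\subseteq W\subset\BH$. The two
processes add an edge $e$ at the rates
\[
\lambda_V(e)=n\CH^e_V(e),\qquad \mu_W(e)=c\,\CH^s_W(e).
\]

Let $G_A(x,z)=G_A(z,x)$ be the expected number of visits to $z$ strictly before
$\tau_A$ by the walk from $x$. Let $a$ be the potential kernel of the walk. We
recall from \cite[Sections 4.4 and 4.6]{LL} that, for a constant $\kappa$,
\begin{equation}\label{eq:kernel}
a(x)=\tfrac2\pi\log|x|+\kappa+O(|x|^{-2})\quad(x\ne0),\qquad
G_{\{b\}}(x,z)=a(x-b)+a(z-b)-a(z-x).
\end{equation}

\begin{lemma}\label{lem:uv}
We have $\lambda_V(x\to y)=u_V(x)\ind_{y\in V}$ and
$\mu_W(x\to y)=v_W(x)\ind_{y\in W}$, where
\begin{align}
u_V(x)&=\tfrac n4\big(a(x-b)-\ev_x\,a(S_{\tau_V}-b)\big)
 &&\text{for any $b\in V$},\label{eq:u}\\
v_W(x)&=c\big(x_2-\ev_x\im S_{\tau_{W\cup\ell_0}}\big)
 &&\text{for $x\in\BH$},\label{eq:v}
\end{align}
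and $v_W=0$ off $\BH$. The functions $u_V$ and $v_W$ are nonnegative. They
vanish on $V$ and on $W\cup\ell_0$ respectively, and are harmonic off these
sets.
\end{lemma}

\begin{proof}
If $x\sim y\in A$, the walk from $z$ first enters $A$ along $x\to y$ with
probability $\frac14G_A(x,z)$. So the rates have the stated form with
\[
u_V(x)=\tfrac n4\lim_{|z|\to\infty}G_V(x,z),\qquad
v_W(x)=\tfrac c4\lim_{N\to\infty}\sum_{z\in\ell_N}G_{W\cup\ell_0}(x,z).
\]
For $B\subseteq A$, the strong Markov property gives
$G_A(x,z)=G_B(x,z)-\ev_xG_B(S_{\tau_A},z)$. Take $B=\{b\}$. By
\eqref{eq:kernel}, $G_{\{b\}}(x,z)\to a(x-b)$ as $|z|\to\infty$, which gives
\eqref{eq:u}. Next take $B=\ell_0$. For $0\le x_2\le N$ we have
$\sum_{z\in\ell_N}G_{\ell_0}(x,z)=4x_2$, because the walk reaches $\ell_N$ before
$\ell_0$ with probability $x_2/N$, and each visit to $\ell_N$ is the last one
before $\tau_{\ell_0}$ with probability $1/(4N)$. This gives \eqref{eq:v}. The
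remaining properties are inherited from the Green functions.
\end{proof}

We use the basic coupling \cite[Chapter III, Section 1]{Lig}. When the vertex
sets are $V$ and $W$, each edge $e$ is added
\begin{itemize}
\item to both processes at rate $\min\{\lambda_V(e),\mu_W(e)\}$;
\item only to the process with the larger rate, at rate
$|\lambda_V(e)-\mu_W(e)|$.
\end{itemize}
A jump of the second kind along an edge $x\to y$ of $\vec\BH$ is called a
{\bf discrepancy at $y$}. For $y\in\BH$, let $N_t(y)$ be the number of
discrepancies at $y$ up to time $t$. This number is at most $8$, and it
increases at rate
\[
\delta(y)=\sum_{x\in\BH:\,x\sim y}\big|\lambda_V(x\to y)-\mu_W(x\to y)\big|.
\]
If an edge $x\to y$ of $\vec\BH$ belongs to just one process at time $t$, then
$N_t(y)\ge1$. If a vertex $x\in\BH$ with $|x|\le n$ belongs to just one process,
then $x_2\ge1$, and the jump that added $x$ was a discrepancy. Hence
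\begin{equation}\label{eq:vertex}
\ind_{x\in V_t\triangle W_t}\le\sum_{y\in\BH:\,y\sim x}N_t(y)
\qquad(x\in\BH,\ |x|\le n).
\end{equation}

The next lemma is the key to the proof.

\begin{lemma}\label{lem:kato}
Let $f=|u_V-v_W|$ on $\BH$ and $f=0$ off $\BH$. For every $y\in\BH$ with
$|y|\le n$,
\[
\delta(y)\le\Delta f(y)+2\delta(y)\ind_{y\in V\triangle W}.
\]
\end{lemma}

\begin{proof}
If $y\in V\cap W$, then $f(y)=0$ and
$\delta(y)=\sum_{x\sim y}f(x)=\Delta f(y)$. This case covers $y\in\ell_0$, so
in the other cases all neighbors of $y$ lie in $\BH$.

If $y\notin V\cup W$, then $\delta(y)=0$. Also $u_V-v_W$ is harmonic at $y$, so
$\Delta f(y)\ge0$.

If $y\in V\setminus W$, then $\Delta u_V(y)=\delta(y)$ and $\Delta v_W(y)=0$.
We have $f\ge v_W-u_V$ at the neighbors of $y$, with equality at $y$. Therefore
$\Delta f(y)\ge\Delta(v_W-u_V)(y)=-\delta(y)$. The case $y\in W\setminus V$ is
symmetric.
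\end{proof}

\section{Upper bounds on the growth of the two processes}\label{sec:growth}

We need two facts about the random walk. The first is elementary and is proved
in the Appendix.

\begin{lemma}\label{lem:box}
Let $r\ge1$ be an integer and let $0\le x_2\le r$. The walk from $x$ leaves the
rectangle $\{z:|z_1-x_1|<r,\ 0<z_2<r\}$ at a point outside $\ell_0$ with
probability at most $2x_2/r$.
\end{lemma}

\begin{lemma}[Beurling estimate, \cite{Kes}; see also
{\cite{LLB} and \cite[Section 6.8]{LL}}]\label{lem:beurling}
Let $r\ge1$, and suppose that $A\subseteq\Z^2$ contains a nearest neighbor path
from $y$ to a point at distance at least $r$ from $y$. Then the walk started at
a neighbor of $y$ reaches distance $r$ from $y$ before hitting $A$ with
probability at most $Cr^{-1/2}$, where $C$ is an absolute constant.
\end{lemma}

We first compare $u_V$ with its continuous counterpart. Let $\xi$ have the
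arcsine density $\pi^{-1}(1-s^2)^{-1/2}$ on $(-1,1)$, and put
$\Phi(z)=\log2+\ev\log|z-\xi|$ for $z\in\mathbb{C}$. This is the classical Green
function of $\mathbb{C}\setminus[-1,1]$ with pole at infinity:
\[
\Phi(z)=|\im\arcsin z|,\qquad 2\cosh\Phi(z)=|z-1|+|z+1|.
\]
Since $\Phi^2\le2\cosh\Phi-2$ and $\arcsin z=z+O(|z|^3)$ near $0$, we have
\begin{equation}\label{eq:phi}
0\le\Phi(z)\le\sqrt{2\dist(z,[-1,1])}\quad(z\in\mathbb{C}),\qquad
\Phi(z)=|\im z|+O(|z|^3)\quad(|z|\le\tfrac12).
\end{equation}

\begin{lemma}\label{lem:arcsine}
Uniformly in $V$ and in $x\in\Z^2$,
\[
u_V(x)=cn\big(\Phi(x/n)-\ev_x\Phi(S_{\tau_V}/n)\big)+O(n^{3/4}).
\]
\end{lemma}

\begin{proof}
For $x\in\Z^2$ and real $s\ne x_1$,
\[
\big|a(x-\lfloor s\rfloor)-\tfrac2\pi\log|x-s|-\kappa\big|
\le C|x-s|^{-1/4}\le C|x_1-s|^{-1/4}.
\]
Indeed, by \eqref{eq:kernel} the left side is $O(|x-s|^{-1})$ if $|x-s|\ge2$,
and it is $O(1+|\log|x-s||)$ otherwise. H\"older's inequality with exponents $3$
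and $3/2$ gives $\sup_{q\in\mathbb{R}}\ev|q-\xi|^{-1/4}<\infty$. Taking $s=n\xi$
and averaging, we get, uniformly in $x$,
\[
\ev\,a(x-\lfloor n\xi\rfloor)
=\tfrac2\pi\Phi(x/n)+\tfrac2\pi\log\tfrac n2+\kappa+O(n^{-1/4}).
\]
Now use \eqref{eq:u} with $b=\lfloor n\xi\rfloor\in D_n$ and average over $\xi$.
The additive constants cancel, and $\frac n4\cdot\frac2\pi=cn$.
\end{proof}

\begin{lemma}\label{lem:rates}
There is an absolute constant $C_0$ such that, for all $V$, $W$ and $x\sim y$,
\begin{enumerate}
\item[(i)] $\lambda_V(x\to y)\le C_0\sqrt n$ if $|y|\le2n$;
\item[(ii)] $\lambda_V(x\to y)\le C_0\sqrt{1+|y_2|}$ if $|y|\le n/5$;
\item[(iii)] $\mu_W(x\to y)\le C_0\sqrt{1+|y_2|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:arcsine} and \eqref{eq:phi} give $u_V(z)\le Cn$ for $|z|\le4n$.
The function $u_V$ is subharmonic and vanishes on $D_n$. So optional stopping
and Lemma \ref{lem:box} with $r=\lfloor n/2\rfloor$ (reflected if $z_2<0$) give
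$u_V(z)\le C|z_2|$ for $|z|\le n/2$.

We may assume that $y\in V$ in (i) and (ii). The connected set $V$ contains a
point at distance at least $n$ from $y$. By optional stopping and Lemma
\ref{lem:beurling},
\[
u_V(x)\le Cr^{-1/2}\max_{|z-y|\le r+1}u_V(z)\qquad(1\le r\le n).
\]
The choice $r=n$ proves (i), and $r=1+|y_2|$ proves (ii). For (iii), apply the
same argument to $v_W$ and the infinite connected set $W\cup\ell_0$, with
$r=1+|y_2|$. Here $v_W(z)\le c|z_2|$ by \eqref{eq:v}.
\end{proof}

Put
\[
M=4e^2C_0T,\qquad R=\lfloor n^{11/12}\rfloor,\qquad \Lambda=C_0\sqrt{1+\log n}.
\]

\begin{definition}
The pair $(V,W)$ is {\bf flat} if
\begin{enumerate}
\item[(a)] every point of $V$ is within distance $M\sqrt n$ of $D_n$, and
\item[(b)] $|y_2|\le\log n$ for all $y\in W$, and for all $y\in V$ with
$|y|\le n/7$.
\end{enumerate}
Let $\Gamma$ be the first time $t$ at which $(V_t,W_t)$ is not flat.
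\end{definition}

\begin{lemma}\label{lem:flat}
$\prob(\Gamma\le T)\le1/n$.
\end{lemma}

\begin{proof}
Consider either process. Each added vertex has one outgoing edge, which points
to an older vertex. Following these edges leads to its \emph{root} in the
initial segment.

Fix a root $z$ and $L>0$, and let $k=\lceil L\rceil$. Suppose that, in every
state, all edges ending within distance $k$ of $z$ have rate at most $\theta$.
If by time $T$ a vertex with root $z$ lies farther than $L$ from $z$, then the
edges of some path of length $k$ have been added in order, starting at $z$. For
a fixed path, let $p_j(t)$ be the probability that its first $j$ edges have been
added in order by time $t$. Then $p_0=1$ and
$p_j(t)\le\theta\int_0^tp_{j-1}(s)\,ds$, so $p_k(T)\le(\theta T)^k/k!$. There
are at most $4^k$ paths. Hence such a vertex exists with probability at most
\begin{equation}\label{eq:paths}
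(4e\theta T/k)^k.
\end{equation}

First take $L=M\sqrt n$ and any root of $V_T$. Lemma \ref{lem:rates}(i) allows
$\theta=C_0\sqrt n$, and \eqref{eq:paths} is at most $e^{-M\sqrt n}$. Next take
$L=\log n$, and either any root of $W_T$ or a root $z$ of $V_T$ with
$|z|\le n/6$. Lemma \ref{lem:rates}(ii) and (iii) allow $\theta=C_0\sqrt{1+k}$,
and \eqref{eq:paths} is at most $e^{-3k}\le n^{-3}$.

There are $O(n)$ roots, so with probability at least $1-1/n$ none of these
events occurs. Then (a) holds at time $T$, and every $y\in V_T$ with
$|y|\le n/7$ has a root $z$ with $|z|\le n/7+M\sqrt n\le n/6$. So (b) holds at
time $T$ too. Since the sets increase, both conditions hold at all earlier times.
\end{proof}

\begin{lemma}\label{lem:close}
Let $(V,W)$ be flat, and let $f$ be as in Lemma \ref{lem:kato}. For all
$y\in\BH$ with $|y|\le3R$,
\[
\delta(y)\le4\Lambda\qquad\text{and}\qquad f(y)\le Cn^{3/4}.
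\]
\end{lemma}

\begin{proof}
Since $3R\le n/7$, condition (b) and Lemma \ref{lem:rates} show that both rates
of every edge ending at $y$ lie in $[0,\Lambda]$. This gives the first bound.

By (a) and \eqref{eq:phi}, $n\Phi(z/n)\le\sqrt{2M}\,n^{3/4}$ for all $z\in V$.
Also $n\Phi(y/n)=y_2+O(R^3/n^2)$, and $R^3/n^2\le n^{3/4}$. Thus Lemma
\ref{lem:arcsine} gives $u_V(y)=cy_2+O(n^{3/4})$. By (b) and \eqref{eq:v},
$v_W(y)=cy_2+O(\log n)$.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:proof}

It remains to bound the probability of a discrepancy at a given site.

\begin{lemma}\label{lem:site}
For every $o\in\BH$ with $|o|\le\sqrt n+1$, we have
$\prob\big(N_{T\wedge\Gamma}(o)\ge1\big)\le Cn^{-1/7}$.
\end{lemma}

\begin{proof}
If $o_2>\log n$, then $o$ is in neither aggregate before time $\Gamma$, and the
probability is zero. So assume $o_2\le\log n$. Let $\sigma$ be the exit time of
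the walk from the box
\[
Q=\{z\in\Z^2:|z_1-o_1|<R,\ 0\le z_2<R-1\},
\]
and define the weight
\[
w(y)=\ev_o\,\#\{0\le k\le\sigma:S_k=y\}.
\]
It is supported in $\{|y|\le3R\}$, and $w(o)\ge1$. Each visit to a point of $Q$
is followed by a visit to a given neighbor with probability $1/4$, so
\begin{equation}\label{eq:harnack}
w(x)\le4w(y)\qquad(x\in Q,\ y\sim x).
\end{equation}
Lemma \ref{lem:box}, shifted down by one unit, gives
\begin{equation}\label{eq:p}
p:=\sum_{y\in\BH\setminus Q}w(y)=\prob_o(S_\sigma\in\BH)
\le\frac{2(1+\log n)}{R}.
\end{equation}

Consider the weighted number of discrepancies
\[
X_t=\sum_{y\in\BH}w(y)N_t(y).
\]
Fix $t<\Gamma$, and let $\delta_t$ and $f_t$ be the functions $\delta$ and $f$
of the flat pair $(V_t,W_t)$. Apply Lemma \ref{lem:kato} in $Q$ and the bound
$\delta_t\le4\Lambda$ of Lemma \ref{lem:close}. The drift of $X$ then satisfies
\[
\sum_{y\in\BH}w(y)\delta_t(y)\le
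4\Lambda p+\sum_{y\in Q}w(y)\Delta f_t(y)
+8\Lambda\sum_{x\in Q}w(x)\ind_{x\in V_t\triangle W_t}.
\]
The function $f_t$ is nonnegative and vanishes off $\BH$. So Dynkin's formula
for the walk, with $f_t$ held fixed, and Lemma \ref{lem:close} give
\[
\sum_{y\in Q}w(y)\Delta f_t(y)=4\big(\ev_of_t(S_\sigma)-f_t(o)\big)
\le Cn^{3/4}p.
\]
By \eqref{eq:vertex} and \eqref{eq:harnack},
\[
\sum_{x\in Q}w(x)\ind_{x\in V_t\triangle W_t}
\le\sum_{x\in Q}\ \sum_{y\in\BH:\,y\sim x}4w(y)N_t(y)\le16X_t.
\]
Altogether,
\begin{equation}\label{eq:drift}
\sum_{y\in\BH}w(y)\delta_t(y)\le Cn^{3/4}p+128\Lambda X_t\qquad(t<\Gamma).
\end{equation}
The process $X$ is bounded and $X_0=0$. Hence, for $t\le T$,
\[
\ev X_{t\wedge\Gamma}
=\ev\int_0^{t\wedge\Gamma}\sum_{y\in\BH}w(y)\delta_s(y)\,ds
\le CTn^{3/4}p+128\Lambda\int_0^t\ev X_{s\wedge\Gamma}\,ds.
\]
Since $w(o)\ge1$, Gr\"onwall's inequality and \eqref{eq:p} yield
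\[
\prob\big(N_{T\wedge\Gamma}(o)\ge1\big)\le\ev X_{T\wedge\Gamma}
\le Cn^{-1/6}(\log n)\,e^{128\Lambda T}.
\]
As $\Lambda=O(\sqrt{\log n})$, the right side is at most $Cn^{-1/7}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We may assume that $K$ is not empty. Suppose that the coupled processes differ
on $\vec K$ at some time $t\le T$. By \eqref{eq:vertex} and the remarks
preceding it, $N_T(o)\ge1$ for one of the at most $5|K|$ sites $o\in\BH$ that
lie in $K$ or are adjacent to it. Lemmas \ref{lem:flat} and \ref{lem:site} bound
the probability of this event by $1/n+5C|K|n^{-1/7}$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:skorohod}}
The product topology is given by a metric
$\rho(\eta,\zeta)=\sum_i\alpha_i|\eta(i)-\zeta(i)|$, where $i$ runs over the
vertices and edges and the weights $\alpha_i>0$ are summable. Let $d$ be the
associated Skorohod metric \cite[Section 3.5]{EK}. For a path $\omega$ of
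subgraphs of $\vec\BH$, put $(\Pi\omega)_t=\omega_{t\wedge T}\cap\vec K$. The
identity time change shows that
\[
d(\omega,\Pi\omega)\le\varepsilon
:=e^{-T}+\sum_{i\in\vec\BH\setminus\vec K}\alpha_i.
\]
Hence, if $|F|\le1$ and $F$ is $1$-Lipschitz for $d$,
\[
|\ev F(A^n)-\ev F(A)|\le2\varepsilon+2d_{K,T}(A^n,A).
\]
Let $n\to\infty$, and then let $K\uparrow\BH$ and $T\to\infty$. Bounded Lipschitz
functions determine weak convergence, so the lemma follows. \qed

\subsection{Proof of Lemma \ref{lem:box}}
The polynomial $q(z)=(z_1-x_1)^2+z_2(2r-z_2)$ is discrete harmonic. It is
nonnegative on the closed rectangle, and at least $r^2$ on its top and its two
vertical sides. By optional stopping, the probability in question is at most
$q(x)/r^2\le2x_2/r$. \qed

\end{document}
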